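\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{\textbf{Second-order bounds for maximal projection constants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
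\maketitle

\begin{abstract}
Let $\lambda(r)$ be the largest projection constant of a real $r$-dimensional normed space. The Kadets--Snobar theorem gives $\lambda(r)\le\sqrt r$. We prove that
\[\lambda(r)\ge \sqrt r-r^{0.178}\qquad\text{for every sufficiently large } r.\]
The classical constructions give the exponent $0.2625$, and $1/4+o(1)$ under the Riemann hypothesis. We obtain the same improvement in the Hong--Nikiforov problem on the $k$-th eigenvalue of a graph. We also prove that the maximal relative projection constants satisfy
\[\lambda(r)-\lambda(r,n)\le 10\,r^{3/2}/n\qquad\text{for all } n\ge r,\]
which is best possible up to the constant. Hence $O(r^2/\eps)$ coordinates determine $\sqrt r-\lambda(r)$ within a factor $1+\eps$, and the order $r^2$ cannot be lowered. This settles an approximate form of a problem of Kumar, Mohar, Mojallal and Pragada.
\end{abstract}

\noindent
\textbf{Keywords:} Projection constants, Seidel adjacency matrix, Graph eigenvalues, Kerdock codes, Mutually unbiased bases

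\noindent
\textbf{MSC2020:} 46B20, 05C50, 05B20, 15A42, 42C15

\section{Introduction}

\subsection{Background}

All normed spaces in this article are real. For a subspace $Y$ of $\ell_\infty^n$, let $\lambda(Y,\ell_\infty^n)$ be the least norm of a linear projection of $\ell_\infty^n$ onto $Y$. For $n\ge r$, the \emph{maximal relative projection constant} and the \emph{maximal absolute projection constant} are
\[\lambda(r,n):=\max\{\lambda(Y,\ell_\infty^n):\dim Y=r\}\qquad\text{and}\qquad \lambda(r):=\sup_{n\ge r}\lambda(r,n).\]
The number $\lambda(r)$ is the smallest $C$ such that every $r$-dimensional subspace of every normed space is the range of a projection of norm at most $C$. Its value is known only for $r\in\{1,2,3,7,23\}$; see \cite{CL,DL}, and \cite{Basso,Kobos} for the history.

Kadets and Snobar \cite{KS} proved that $\lambda(r)\le \sqrt r$, and K\"onig \cite{Konig} showed that $\sqrt r$ is the correct leading term. The asymptotic problem is therefore to estimate the \emph{deficits}
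\[\Delta(r):=\sqrt r-\lambda(r)\qquad\text{and}\qquad \Delta(r,n):=\sqrt r-\lambda(r,n).\]
The following two inequalities bound them from below. The first is due to K\"onig, Lewis and Lin. The second was stated by K\"onig and Tomczak-Jaegermann \cite{KT} and proved by Der\c{e}gowska and Lewandowska.

\begin{theorem}[\cite{KLL,DL}]\label{thm:upper}
For $n\ge r\ge1$,
\[\lambda(r,n)\le \frac{r+\sqrt{r(n-1)(n-r)}}{n}\qquad\text{and}\qquad \lambda(r)\le\frac{r+\sqrt{r+2}}{1+\sqrt{r+2}}.\]
\end{theorem}

Bounds in the other direction come from algebraic constructions, which exist only in special dimensions. Taylor's regular two-graphs \cite{Taylor} give $\Delta(r)\le1$ when $r=q^2-q+1$ for an odd prime power $q$ (cf. \cite{Konig}). Real mutually unbiased bases \cite{CS} give $\Delta(r)\le 2/\sqrt r$ when $r$ is a power of $4$. The remaining dimensions have been handled by moving to a nearby special one. With the theorem of Baker, Harman and Pintz \cite{BHP} on gaps between primes, this yields
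\begin{equation}\label{eq:old}
\Delta(r)=O(r^{21/80}),\qquad 21/80=0.2625,
\end{equation}
and under the Riemann hypothesis it yields $\Delta(r)=O(r^{1/4}\log r)$. We know of no better bound in the literature that holds for all $r$.

The same difficulty appears in spectral graph theory. Let $\lambda_k(G)$ be the $k$-th largest adjacency eigenvalue of a graph $G$. The Hong--Nikiforov problem \cite{Hong,Nikiforov} asks for
\[c_k:=\sup\{\lambda_k(G)/|V(G)|:\ |V(G)|\ge k\}.\]
For large $r$,
\begin{equation}\label{eq:ck}
\frac{1}{2\sqrt r+(r+1)^{1/3}}\le c_{r+1}\le\frac{\lambda(r)}{2r}.
\end{equation}
The upper bound is due to Sivashankar, Tang and Wakhare \cite{STW}. The lower bound is due to Nikiforov \cite{Nikiforov}, and it also combines Taylor's graphs with \cite{BHP}. At full strength that argument replaces $1/3$ by the exponent in \eqref{eq:old}.

\subsection{The size of the deficit: Problems and results}

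Our first result improves the exponent in \eqref{eq:old}. It is unconditional, and it goes beyond what the classical argument gives under the Riemann hypothesis.

\begin{theorem}\label{thm:main}
As $r\to\infty$,
\[\lambda(r)=\sqrt r-O\big(r^{21/118}\log^5r\big)\qquad\text{and}\qquad c_{r+1}=\frac1{2\sqrt r}-O\big(r^{-97/118}\log^5r\big).\]
In particular, $\sqrt r-r^{0.178}\le\lambda(r)\le\sqrt r$ for all sufficiently large $r$.
\end{theorem}

The proof interpolates between special dimensions. We need vectors whose inner products are almost all $\pm1$. Signed lines in an affine plane of prime order are such vectors, but their dimension is the square of a prime. We use several planes of \emph{different} orders at once, together with a Kerdock code that acts as a switch: for each pair of vectors, it lets exactly one plane contribute to the inner product. If the orders differ by a relative amount $\eta$, the relative loss is $O(\eta^2)$. Rounding to a single order loses an amount of order $\eta$.

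The building blocks are known. Signed lines go back to Goethals and Seidel \cite{GS}, and Wocjan and Beth \cite{WB} used them to construct unbiased bases. Kerdock codes are from \cite{Kerdock}, and the version over a subfield is treated by Kantor \cite{Kantor}. Substituting matrices into a pattern with disjoint supports is the plug-in method for orthogonal designs, which Kharaghani and Suda \cite{KhS} developed for unbiased systems. Unbiased frames were applied to projection constants in \cite{DFFL}. What we add is the substitution of planes of unequal orders, and a way to equalize the resulting eigenvalues.

We turn to the relative constants. Kumar, Mohar, Mojallal and Pragada \cite{KMMP} recently answered a question of Basso by proving that $\lambda(r,n)=\lambda(r)$ for $n\ge2^r\binom{r+1}2$. Let $n_r$ be the least $n$ for which equality holds. They posed the following problem.

\begin{problem}[\cite{KMMP}]\label{prob:KMMP}
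Does $n_r$ grow at most quadratically in $r$?
\end{problem}

Our second result bounds the speed at which $\lambda(r,n)$ approaches $\lambda(r)$.

\begin{theorem}\label{thm:rate}
For all $n\ge r\ge1$,
\[0\le\lambda(r)-\lambda(r,n)\le\frac{10\,r^{3/2}}{n}.\]
\end{theorem}

The two theorems together determine the order of $\Delta(r,n)$ in a polynomial range of $n$. They also show that $r^2$ is the correct order in the approximate form of Problem \ref{prob:KMMP}.

\begin{corollary}\label{cor:threshold}
Let $n\ge r\ge16$ and $\eps>0$.
\begin{enumerate}[$(i)$]
\item If $r$ is sufficiently large and $n\le r^{1.322}$, then
\[\frac{r^{3/2}}{4n}\le\Delta(r,n)\le\frac{11\,r^{3/2}}{n}.\]
Moreover, $n_r>r^{1.322}$ for all sufficiently large $r$.
\item If $n\ge20r^2/\eps$, then $\Delta(r)\le\Delta(r,n)\le(1+\eps)\Delta(r)$.
\item If $r$ is a power of $4$, then $\Delta(r,n)\le2\Delta(r)$ forces $n\ge r^2/16$. Moreover, $n_r\ge\frac14(r^2-2r^{3/2})$.
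\end{enumerate}
\end{corollary}

By $(iii)$, the quadratic bound proposed in Problem \ref{prob:KMMP} would be optimal. We do not prove that bound, nor any polynomial upper bound on $n_r$. We also do not expect the exponent in Theorem \ref{thm:main} to be sharp, since Cram\'er's conjecture on prime gaps implies $\Delta(r)=O(\log^2r)$.

\begin{problem}
Is $\Delta(r)$ bounded as $r\to\infty$?
\end{problem}

Sections \ref{sec:main}, \ref{sec:rate} and \ref{sec:cor} contain the proofs of Theorem \ref{thm:main}, Theorem \ref{thm:rate} and Corollary \ref{cor:threshold}, respectively.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The eigenvalues of a symmetric matrix $M$ are written $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $M\preceq M'$ means that $M'-M$ is positive semidefinite. A \emph{sign matrix} is a symmetric matrix with entries $\pm1$ and unit diagonal, that is, the identity plus the Seidel adjacency matrix of a graph. A \emph{weight vector} is a unit vector with non-negative entries. For a symmetric matrix $A$ and a weight vector $\w$ of the same order, put
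\[M(A,\w):=\diag(\w)\,A\,\diag(\w).\]

\begin{theorem}[Chalmers--Lewicki \cite{CL}, cf. {\cite[Theorem 1]{FS}}]\label{thm:CL}
For $n\ge r$, the constant $\lambda(r,n)$ is the maximum of $\sum_{i=1}^r\lambda_i(M(S,\w))$ over all sign matrices $S$ and weight vectors $\w$ of order $n$.
\end{theorem}

We use two standard facts about matrices $U$ with $U^\top U=I_r$; see \cite[Section 4.3]{HJ}. The maximum of $\tr(U^\top MU)$ over such $U$ is $\sum_{i\le r}\lambda_i(M)$, by Ky Fan's principle. Also $\lambda_r(M)\ge\lambda_r(U^\top MU)$, by interlacing.

The proof is divided into claims. The first reduces both halves of Theorem \ref{thm:main} to the construction of one matrix. Its second part is a variant of the doubling construction in \cite{STW}.

\begin{claim}\label{claim:reduction}
Let $A$ be a symmetric matrix of order $n\ge r$ with entries in $[-1,1]$, let $\w$ be a weight vector, and let $M=M(A,\w)$. If $\lambda_r(M)>0$, then
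\[\lambda(r)\ge r\lambda_r(M)\qquad\text{and}\qquad c_{r+1}\ge\tfrac12\lambda_r(M).\]
\end{claim}

\begin{proof}
Raising the diagonal entries of $A$ to $1$ does not decrease any eigenvalue of $M$, and it turns $A$ into a convex combination of sign matrices. By Ky Fan's principle, the sum of the $r$ largest eigenvalues is convex. So the first inequality follows from Theorem \ref{thm:CL}.

For the second, let $N$ be large and take $\lfloor Nw_i^2/2\rfloor$ vertices of type $(i,\eps)$ for each $i\le n$ and $\eps=\pm1$. Let $P$ be the matrix on these vertices whose entry between types $(i,\eps)$ and $(j,\eps')$ is $(1+\eps\eps'A_{ij})/2$. Up to zero eigenvalues, the spectrum of $P/N$ converges to that of
\[\frac14\begin{pmatrix}\w\w^\top+M&\w\w^\top-M\\ \w\w^\top-M&\w\w^\top+M\end{pmatrix},\]
which is the union of the spectra of $\frac12\w\w^\top$ and $\frac12M$. Since $\lambda_r(M)\le\|M\|_F\le1$, we get $\lambda_{r+1}(P)\ge(\frac12\lambda_r(M)-o(1))N$.

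Join each pair of distinct vertices independently, with the probability given by $P$. Let $Z$ be the adjacency matrix minus its expectation. Then $\Ex\tr Z^4\le2N^3$, so some outcome $G$ has $\|Z\|\le2N^{3/4}$. The expected adjacency matrix differs from $P$ only on the diagonal. Hence $\lambda_{r+1}(G)\ge\lambda_{r+1}(P)-2N^{3/4}-1$. As $G$ has at most $N$ vertices, letting $N\to\infty$ proves the claim.
\end{proof}

We now build the switch. Let $Q\ge2$ be a power of $2$, and let $k=Q^m$ with $m$ odd. Put
\[E:=\F_Q,\qquad F:=\F_k,\qquad s:=\sqrt{kQ}.\]
Let $T:F\to E$ be the trace, and let $\chi:E\to\{\pm1\}$ be a non-trivial additive character. We have $T(z^2)=T(z)^2$ for $z\in F$. Since $m$ is odd, we also have $T(\tau)=\tau$ for $\tau\in E$. The $E$-bilinear form
\[\beta(z,z'):=T(z)T(z')+T(zz')\]
is alternating. Hence there is a function $f:F\to\{\pm1\}$ with
\begin{equation}\label{eq:f}
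f(z+z')=f(z)f(z')\chi(\beta(z,z')).
\end{equation}
Indeed, for an $\F_2$-basis $(e_i)$ of $F$, one can take $f(\sum_i z_ie_i)=\prod_{i<j}\chi(\beta(e_i,e_j))^{z_iz_j}$. For $a,b\in F$, define $u_{a,b}:E\times F\to\{\pm1\}$ by
\[u_{a,b}(l,z):=f(az)\,\chi\big(T((la+b)z)\big).\]
Orthogonality of characters gives
\begin{equation}\label{eq:orth}
\sum_{b\in F}u_{a,b}(l,z)u_{a,b}(l,z')=0\qquad\text{whenever }z\ne z'.
\end{equation}

\begin{claim}[Switch]\label{claim:switch}
Let $a,a',b,b'\in F$ with $a\ne a'$. Then
\[W_l:=\sum_{z\in F}u_{a,b}(l,z)\,u_{a',b'}(l,z)\]
equals $\pm s$ for exactly one $l\in E$, and it vanishes for all other $l$.
\end{claim}

\begin{proof}
Put $c:=a+a'\neq0$ and $g(z):=f(az)f(a'z)\chi(T((b+b')z))$. Then $W_l=\sum_zg(z)\chi(lT(cz))$. By \eqref{eq:f}, we have $g(z+z')=g(z)g(z')\chi(B(z,z'))$, where
\[B(z,z'):=\beta(az,az')+\beta(a'z,a'z')=T\Big(z'\big(aT(az)+a'T(a'z)+c^2z\big)\Big).\]
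The radical of $B$ is the $E$-subspace
\[V:=\{z\in F:\ c^2z=aT(az)+a'T(a'z)\}.\]
It is non-zero, because $B$ is alternating and $F$ has odd dimension over $E$.

Suppose that $z\in V$ and $T(cz)=0$. Then $T(az)$ and $T(a'z)$ have a common value $\tau\in E$, so $c^2z=c\tau$ and $cz=\tau$. Taking traces gives $\tau=T(cz)=0$, and thus $z=0$. Therefore the $E$-linear map $z\mapsto T(cz)$ is injective on $V$, and so it is a bijection from $V$ onto $E$. It follows that $|V|=Q$, and that the functions $z\mapsto\chi(lT(cz))$, $l\in E$, run through the characters of $V$ once each. Now
\begin{align*}
W_l^2&=\sum_{z,z'\in F}g(z')g(z+z')\chi(lT(cz))\\
&=\sum_{z\in F}g(z)\chi(lT(cz))\sum_{z'\in F}\chi(B(z,z'))
=k\sum_{z\in V}g(z)\chi(lT(cz)).
\end{align*}
The restriction of $g$ to $V$ is a character. So the last sum is $Q$ for one value of $l$ and $0$ for the others.
\end{proof}

The next claim is the main step. It places an affine plane in each position of the switch, and the orders of these planes may differ.

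\begin{claim}[Mixing]\label{claim:mixing}
Let $p_l\ge k$ $(l\in E)$ be primes, not necessarily distinct, with mean $\bar p$. Suppose that $0\le\eta<1$ and $|p_l-\bar p|\le\eta\bar p$ for all $l$. Put $d:=k\sum_{l\in E}p_l^2$. Then there are a symmetric matrix $A$ with entries in $\{0,\pm1\}$ and a weight vector $\w$ such that
\[\lambda_d(M(A,\w))\ge\frac{1}{s\bar p}\left(1-\frac1k-4\eta^2\right).\]
\end{claim}

\begin{proof}
Index the coordinates of $\R^d$ by the triples $(l,z,v)$ with $l\in E$, $z\in F$ and $v\in\F_{p_l}^2$. Label the elements of $F$ by $0,\ldots,k-1$. By a line of slope $a\in F$ in $\F_{p_l}^2$ we mean a line whose slope is the label of $a$. Since $p_l\ge k$, these $k$ slopes are distinct. Thus two lines of different slopes meet in exactly one point, and each of them meets every vertical line in exactly one point. Put
\[\nu_l:=\frac1Q\left(\frac{p_l}{\bar p}-1+\eta\right)\qquad(l\in E).\]
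Then $\nu_l\ge0$ and $\sum_l\nu_l=\eta$.

We define a random vector $\x\in\R^d$ together with its \emph{class}, an element of $F\cup\{\infty\}$. Take independent uniform signs $\eps(l,v)$. All further choices below are also uniform and independent.
\begin{enumerate}[$(i)$]
\item For each $a\in F$, with probability $(1-\eta)/k$ the class is $a$. Choose $b\in F$, and for each $l$ choose a line $L_l$ of slope $a$ in $\F_{p_l}^2$. Set
\[\x(l,z,v):=s^{-1/2}\,u_{a,b}(l,z)\,\eps(l,v)\qquad(l\in E,\ z\in F,\ v\in L_l).\]
\item For each $l\in E$, with probability $\nu_l$ the class is $\infty$ and $\x$ is obtained as follows. Choose $z_0\in F$ and a vertical line $L$ in $\F_{p_l}^2$. Set
\[\x(l,z_0,v):=s^{1/2}\,\eps(l,v)\qquad(v\in L).\]
\end{enumerate}
In both cases the remaining coordinates are $0$. List the finitely many outcomes as $\x_1,\ldots,\x_n$, and write their probabilities as $w_1^2,\ldots,w_n^2$ with $w_i\ge0$.

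We first check that
\begin{equation}\label{eq:unbiased}
\ip{\x_i}{\x_j}=\pm1\qquad\text{whenever $i$ and $j$ have different classes.}
\end{equation}
Suppose the classes are $a,a'\in F$. In each plane the two lines share exactly one point, so the inner product has the form $s^{-1}\sum_l\pm W_l$. This is $\pm1$ by Claim \ref{claim:switch}. If one of the classes is $\infty$, then the two supports share exactly one coordinate, where the product of the entries is $\pm s^{1/2}s^{-1/2}$. This proves \eqref{eq:unbiased}.

For each class $a$, let $\Sigma_a$ be the sum of $w_i^2\x_i\x_i^\top$ over the outcomes of class $a$. These matrices are diagonal. Indeed, the random signs cancel the entries between coordinates with different pairs $(l,v)$. The entry between $(l,z,v)$ and $(l,z',v)$ with $z\ne z'$ vanishes by \eqref{eq:orth} if $a\in F$, and trivially if $a=\infty$. A given point of $\F_{p_l}^2$ lies on the chosen line with probability $1/p_l$. So the diagonal entry at $(l,z,v)$ is
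\[\frac{1-\eta}{k\,s\,p_l}\quad\text{for }a\in F,\qquad\text{and}\qquad\frac{\nu_l\,s}{k\,p_l}=\frac{Q\nu_l}{s\,p_l}=\frac1{s\bar p}-\frac{1-\eta}{s\,p_l}\quad\text{for }a=\infty.\]
Put $\sigma:=1/(s\bar p)$. Since $(1-\eta)\bar p\le p_l\le(1+\eta)\bar p$, we obtain
\begin{equation}\label{eq:cov}
\sum_{a\in F\cup\{\infty\}}\Sigma_a=\sigma I_d,\qquad 0\preceq\Sigma_a\preceq\frac\sigma kI_d\quad(a\in F),\qquad 0\preceq\Sigma_\infty\preceq2\eta\sigma I_d.
\end{equation}

Let $A_{ij}:=\ip{\x_i}{\x_j}$ if $i$ and $j$ have different classes, and $A_{ij}:=0$ otherwise. By \eqref{eq:unbiased}, the entries of $A$ lie in $\{0,\pm1\}$. Let $U\in\R^{n\times d}$ have rows $\sigma^{-1/2}w_i\x_i^\top$. Then \eqref{eq:cov} gives $U^\top U=I_d$, and
\begin{align*}
U^\top M(A,\w)U&=\frac1\sigma\sum_{i,j}w_i^2w_j^2A_{ij}\,\x_i\x_j^\top
=\frac1\sigma\sum_{a\ne a'}\Sigma_a\Sigma_{a'}\\
&=\sigma I_d-\frac1\sigma\sum_a\Sigma_a^2
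\succeq\sigma\left(1-\frac1k-4\eta^2\right)I_d.
\end{align*}
The claim follows by interlacing.
\end{proof}

\begin{remark}\label{rem:kerdock}
Let $r\ge4$ be a power of $4$. Take $Q=2$, $k=r/2$ and $\eta=0$, and replace every plane, and every line in it, by a single point. The proof above then applies with $p_l=1$ and $d=r$. With Claim \ref{claim:reduction}, it recovers the bound $\Delta(r)\le2/\sqrt r$ that comes from the unbiased bases of \cite{CS}.
\end{remark}

To apply Claim \ref{claim:mixing} in a given dimension, we need a small number of primes with a prescribed mean.

\begin{claim}\label{claim:sums}
Let $K$ be a positive integer, and let $x,h$ be real numbers with $h\ge K$. Let $\mathcal P\subseteq[x-h,x+h]$ be a set of at least $4h/K$ integers, containing elements $p_-\le x-h/2$ and $p_+\ge x+h/2$. If $Q\ge6K\log_2(4h)$, then some $Q$ elements of $\mathcal P$, with repetition allowed, have their sum in $[Qx,Qx+2K]$.
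\end{claim}

\begin{proof}
Put $h_i:=2^{1-i}h$, and let $J$ be the largest index with $h_J\ge K$. Then $h_J<2K$ and $J+1\le\log_2(4h)$. For $0\le i\le J$, cover $[x-h,x+h]$ by $2^i$ closed intervals of length $h_i$. One of them contains at least $2h_i/K\ge h_i/K+1$ elements of $\mathcal P$. So there are $a_i,b_i\in\mathcal P$ with
\[h_i/K\le b_i-a_i\le h_i.\]

Take $2K$ copies of each $b_i$. This uses at most $Q/3$ terms, each within $h$ of $x$. If all the remaining terms equal $p_-$, then the total is at most $Qx$. If they all equal $p_+$, then it is at least $Qx$. Changing them one at a time, we reach a total $Qx+e$ with $0\le e\le2h=h_0$.

Now let $i=0,\ldots,J$ in turn. Suppose that the current excess satisfies $0\le e\le2h_i$. Replace $\lfloor e/(b_i-a_i)\rfloor\le2K$ copies of $b_i$ by $a_i$. The new excess lies in $[0,h_i]=[0,2h_{i+1}]$, so the process can continue. The final excess is at most $h_J<2K$.
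\end{proof}

We need the counting form of the Baker--Harman--Pintz theorem, which is given at the end of their paper.

\begin{theorem}[\cite{BHP}]\label{thm:BHP}
Let $\theta=21/40$. There is a constant $\kappa>0$ such that, for all sufficiently large $y$, the interval $[y,y+y^\theta]$ contains at least $\kappa y^\theta/\log y$ primes.
\end{theorem}

We can now choose the parameters. Put
\[\gamma:=\frac{1-\theta}{2-\theta}=\frac{19}{59},\qquad\text{so that}\qquad(1-\gamma)(1-\theta)=\gamma\quad\text{and}\quad\frac{1-\gamma}2>\gamma.\]
Let $r$ be large. Let $Q$ be the least power of $2$ with $Q\ge\log^3r$, and let $k$ be the least odd power of $Q$ with $k\ge r^\gamma$. Then $k\le Q^2r^\gamma$. Define
\[x:=\frac{\sqrt r}{s}=\sqrt{\frac r{kQ}},\qquad h:=4x^\theta,\qquad K:=\lceil16\kappa^{-1}\log x\rceil.\]
We have
\begin{equation}\label{eq:x}
Q^{-3/2}\,r^{(1-\gamma)/2}\le x\le\sqrt r.
\end{equation}
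Since $(1-\gamma)/2>\gamma$, it follows that $x-h\ge k$ for large $r$.

Let $\mathcal P$ be the set of primes in $[x-h,x+h]$. Theorem \ref{thm:BHP} with $y=x$ gives $|\mathcal P|\ge4h/K$. With $y=x-h$ and $y=x+h/2$, it gives the elements $p_-$ and $p_+$ required in Claim \ref{claim:sums}. Also $h\ge K$, and $6K\log_2(4h)=O(\log^2r)$ is at most $Q$. Hence there are primes $p_l\in\mathcal P$ $(l\in E)$ whose mean satisfies
\[x\le\bar p\le x+1.\]
Claim \ref{claim:mixing} applies to these primes with $\eta:=2h/x=8x^{\theta-1}$. The resulting dimension satisfies $d\ge kQ\bar p^{\,2}\ge r$, and $s\bar p\le(1+1/x)\sqrt r$. So the matrix $M=M(A,\w)$ of that claim satisfies
\[\lambda_r(M)\ge\lambda_d(M)\ge\frac1{\sqrt r}\left(1-\frac1x-\frac1k-4\eta^2\right).\]
Here $1/x\le1/k\le r^{-\gamma}$. By \eqref{eq:x},
\[4\eta^2=256\,x^{-2(1-\theta)}\le256\,Q^{3(1-\theta)}r^{-\gamma}=O(r^{-\gamma}\log^5r).\]
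Claim \ref{claim:reduction} now gives
\[\lambda(r)\ge\sqrt r-O(r^{1/2-\gamma}\log^5r)\qquad\text{and}\qquad c_{r+1}\ge\frac1{2\sqrt r}-O(r^{-1/2-\gamma}\log^5r).\]
We have $\frac12-\gamma=\frac{21}{118}<0.178$ and $\frac12+\gamma=\frac{97}{118}$. The matching inequalities $\lambda(r)\le\sqrt r$ and $c_{r+1}\le1/(2\sqrt r)$ come from \cite{KS} and \eqref{eq:ck}. Theorem \ref{thm:main} is proved.

\begin{remark}
The proof works for every $\theta\in(\frac12,1)$ for which the conclusion of Theorem \ref{thm:BHP} holds, and it gives $\Delta(r)=O(r^{\theta/(4-2\theta)}\log^5r)$. Thus any $\theta<\frac23$ gives an exponent below $\frac14$, and the Riemann hypothesis gives $\Delta(r)\le r^{1/6+o(1)}$.
\end{remark}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We sample the vertices of an optimal weighted graph. The optimality conditions make the first-order sampling error vanish on average. We take both the optimal graph and these conditions from \cite{KMMP}.

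\begin{theorem}[{\cite[Theorem 1.3, Claims 2.2 and 2.3]{KMMP}}]\label{thm:KMMP}
For every $r$, there are a sign matrix $S$ and a weight vector $\w$ of some order $N$, a matrix $U\in\R^{N\times r}$ with rows $\x_i^\top$, and a symmetric matrix $H\in\R^{r\times r}$ such that
\[U^\top U=I_r,\qquad M(S,\w)U=UH,\qquad\tr H=\lambda(r),\qquad\x_i^\top H\x_i=\lambda(r)w_i^2\quad(1\le i\le N).\]
\end{theorem}

To control the variance of the sample, we need a lower bound on the least eigenvalue of $H$. It comes from the following estimate for the growth of $\lambda(r)$.

\begin{claim}[Increments]\label{claim:increment}
For every $r\ge1$,
\[\lambda(r+1)\ge\lambda(r)+\frac1{4\lambda(r)}.\]
\end{claim}

\begin{proof}
Take $S,\w,U$ from Theorem \ref{thm:KMMP}. Put $t:=1/(2\lambda(r))$, $\pi_0:=1-t$ and $\pi_1:=\pi_{-1}:=t/2$. We use the index set of pairs $(i,\eps)$ with $i\le N$ and $\eps\in\{0,1,-1\}$. Define a sign matrix $S'$ and a weight vector $\w'$ by
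\[S'_{(i,\eps),(j,\eps')}:=\begin{cases}S_{ij}&\text{if }\eps\eps'=0;\\ \eps\eps'&\text{otherwise},\end{cases}\qquad w'_{(i,\eps)}:=\sqrt{\pi_\eps}\,w_i.\]
Let $U'$ have rows $\sqrt{\pi_\eps}\,(\x_i^\top,\ \eps w_i/\sqrt t\,)$. Since $\sum_\eps\pi_\eps\eps=0$ and $\sum_\eps\pi_\eps\eps^2=t$, we have $U'^\top U'=I_{r+1}$. Moreover,
\[\tr\big(U'^\top M(S',\w')U'\big)=\sum_{i,j,\eps,\eps'}\pi_\eps\pi_{\eps'}\,w_iw_j\,S'_{(i,\eps),(j,\eps')}\left(\ip{\x_i}{\x_j}+\frac{\eps\eps'w_iw_j}{t}\right).\]
The terms with $\eps\eps'=0$ add up to $(1-t^2)\lambda(r)$. In the other terms, the part containing $\ip{\x_i}{\x_j}$ cancels, and the remaining part adds up to $t$. By Theorem \ref{thm:CL} and Ky Fan's principle,
\[\lambda(r+1)\ge(1-t^2)\lambda(r)+t=\lambda(r)+\frac1{4\lambda(r)}.\qedhere\]
\end{proof}

Theorem \ref{thm:rate} is trivial for $r=1$. Since $\lambda(r)\le\sqrt r$, it is also trivial for $n\le10r$. So assume that $r\ge2$ and $n>10r$. Write $\lambda:=\lambda(r)$, and take $S,\w,U,H$ from Theorem \ref{thm:KMMP}.

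As $H=U^\top M(S,\w)U$, the sum of the $r-1$ largest eigenvalues of $H$ is at most $\lambda(r-1)$. Claim \ref{claim:increment} therefore gives
\[\lambda_r(H)\ge\lambda(r)-\lambda(r-1)\ge\frac1{4\sqrt r}.\]
Thus $H$ is positive definite, and $\|\x_i\|^2\le4\sqrt r\,\x_i^\top H\x_i\le4rw_i^2$. In particular, $\x_i=0$ whenever $w_i=0$, and we discard such indices. For the others, put
\[\y_i:=\x_i/w_i\qquad\text{and}\qquad R_{ij}:=S_{ij}-\y_i^\top H\y_j.\]
Below, $\Ex_i$ denotes expectation over an index $i$ chosen with probability $w_i^2$.

\begin{claim}\label{claim:moments}
We have $\Ex_i\,\y_i\y_i^\top=I_r$ and $\Ex_i\Ex_jR_{ij}^2\le1$. For every $i$,
\[\|\y_i\|^2\le4r,\qquad R_{ii}=1-\lambda,\qquad\Ex_j\,R_{ij}\y_j=0.\]
\end{claim}

\begin{proof}
The first identity restates $U^\top U=I_r$, and the bound on $\|\y_i\|$ was proved above. The value of $R_{ii}$ follows from $\y_i^\top H\y_i=\lambda$. Row $i$ of the equation $M(S,\w)U=UH$ says that $\Ex_jS_{ij}\y_j=H\y_i$. Also $\Ex_j(\y_i^\top H\y_j)\y_j=H\y_i$, so $\Ex_jR_{ij}\y_j=0$. It follows that $R_{ij}$ and $\y_i^\top H\y_j$ are orthogonal random variables. Hence $\Ex_i\Ex_jR_{ij}^2\le\Ex_i\Ex_jS_{ij}^2=1$.
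\end{proof}

Put $m:=n-r$, and choose indices $i_1,\ldots,i_m$ independently from the above distribution. Define the random $r\times r$ matrices
\[\Sigma:=\frac1m\sum_{a=1}^m\y_{i_a}\y_{i_a}^\top\qquad\text{and}\qquad Z:=\frac1{m^2}\sum_{a\ne b}R_{i_ai_b}\,\y_{i_a}\y_{i_b}^\top.\]

\begin{claim}\label{claim:variance}
We have
\[\Ex\,\Sigma=I_r,\qquad\Ex\,(\Sigma-I_r)^2\preceq\frac{4r}mI_r,\qquad\Ex\,Z=0,\qquad\Ex\,\|Z\|_F^2\le\frac{32r^2}{m^2}.\]
\end{claim}

\begin{proof}
The statements about $\Sigma$ follow from Claim \ref{claim:moments}, since independence gives
\[\Ex\,(\Sigma-I_r)^2=\frac1m\left(\Ex_i\,\|\y_i\|^2\y_i\y_i^\top-I_r\right).\]
For $a\ne b$, let $\xi_{ab}:=R_{i_ai_b}\y_{i_a}\y_{i_b}^\top$. By Claim \ref{claim:moments}, averaging $\xi_{ab}$ over either one of $i_a,i_b$ gives $0$. Hence $\Ex Z=0$, and $\Ex\tr(\xi_{ab}^\top\xi_{cd})=0$ unless $\{a,b\}=\{c,d\}$. Fewer than $2m^2$ terms remain in the expansion of $m^4\,\Ex\|Z\|_F^2$. Each is at most $\Ex\|\xi_{12}\|_F^2\le16r^2$.
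\end{proof}

The matrix $\Sigma$ need not be invertible. In place of its inverse we use $\psi(\Sigma)$, where
\[\psi(t):=\frac2{1+t^2}.\]
For $t\ge0$, we have $t-t^2\psi(t)=t(t-1)^2/(1+t^2)$ and $\psi(t)-1=(1-t)(1+t)/(1+t^2)$. Consequently,
\begin{equation}\label{eq:psi}
0\le t\psi(t)\le1,\qquad t^2\psi(t)\ge t-\tfrac12(t-1)^2,\qquad|\psi(t)-1|\le\tfrac54|t-1|.
\end{equation}

\begin{claim}[Sampling]\label{claim:sampling}
For every outcome of the sample,
\[\lambda(r,n)\ge\tr\big(H\Sigma^2\psi(\Sigma)\big)-\frac{\lambda r}m+\tr\big(\psi(\Sigma)Z\big).\]
\end{claim}

\begin{proof}
Let $\widehat S$ be a sign matrix of order $n$ with $\widehat S_{ab}=S_{i_ai_b}$ for $a,b\le m$. Give the first $m$ indices weight $m^{-1/2}$ and the last $r$ indices weight $0$, and call the weighted matrix $\widehat M$. It has at least $r$ zero eigenvalues, so $\lambda_r(\widehat M)\ge0$.

Let $Y\in\R^{n\times r}$ have rows $m^{-1/2}\y_{i_a}^\top$ for $a\le m$, followed by $r$ zero rows. Then $Y^\top Y=\Sigma$. By \eqref{eq:psi}, the matrix $X:=Y\psi(\Sigma)Y^\top$ satisfies $0\preceq X\preceq I_n$ and $\tr X\le r$. So in an orthonormal eigenbasis of $\widehat M$, the diagonal entries of $X$ lie in $[0,1]$ and have sum at most $r$. With Theorem \ref{thm:CL}, this gives
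\[\lambda(r,n)\ge\sum_{i=1}^r\lambda_i(\widehat M)\ge\tr(X\widehat M)=\tr\big(\psi(\Sigma)\,Y^\top\widehat MY\big).\]
By the definition of $R$ and Claim \ref{claim:moments},
\[Y^\top\widehat MY=\frac1{m^2}\sum_{a,b=1}^mS_{i_ai_b}\,\y_{i_a}\y_{i_b}^\top=\Sigma H\Sigma+\frac{1-\lambda}m\,\Sigma+Z.\]
Since $0\le\tr(\Sigma\psi(\Sigma))\le r$, the claim follows.
\end{proof}

We take expectations in Claim \ref{claim:sampling}. As $H$ is positive definite with trace $\lambda$, \eqref{eq:psi} and Claim \ref{claim:variance} give
\[\Ex\tr\big(H\Sigma^2\psi(\Sigma)\big)\ge\tr H-\tfrac12\tr\big(H\,\Ex(\Sigma-I_r)^2\big)\ge\lambda-\frac{2\lambda r}m.\]
Since $\Ex Z=0$, the Cauchy--Schwarz inequality gives
\[\big|\Ex\tr(\psi(\Sigma)Z)\big|=\big|\Ex\tr\big((\psi(\Sigma)-I_r)Z\big)\big|\le\frac54\cdot\frac{2r}{\sqrt m}\cdot\frac{\sqrt{32}\,r}m\le\frac{15r^2}{m^{3/2}}.\]
Finally, $\lambda\le\sqrt r$, $m\ge9r$ and $m\ge9n/10$. Therefore
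\[\lambda(r)-\lambda(r,n)\le\frac{r^{3/2}}m\left(3+15\sqrt{\frac rm}\right)\le\frac{8r^{3/2}}m\le\frac{10\,r^{3/2}}n,\]
and Theorem \ref{thm:rate} is proved.

\section{Proof of Corollary \ref{cor:threshold}}\label{sec:cor}

Let $n\ge r\ge16$. The first inequality of Theorem \ref{thm:upper} implies $\lambda(r,n)\le r/n+\sqrt r\sqrt{1-r/n}$. Hence
\begin{equation}\label{eq:rel_lower}
\Delta(r,n)\ge\frac{r(\sqrt r-2)}{2n}\ge\frac{r^{3/2}}{4n}.
\end{equation}
The second inequality of Theorem \ref{thm:upper} can be rewritten as
\begin{equation}\label{eq:abs_lower}
\sqrt r\,\Delta(r)\ge\frac{2\big(1-r^{-1/2}\big)}{\big(r^{-1/2}+\sqrt{1+2/r}\,\big)\big(1+\sqrt{1+2/r}\,\big)}\ge\frac12,
\end{equation}
where the last step holds because the middle expression increases with $r$ and exceeds $\frac12$ at $r=16$.

For $(i)$, note that $n\le r^{1.322}$ implies $r^{3/2}/n\ge r^{0.178}$, while $\Delta(r)=o(r^{0.178})$ by Theorem \ref{thm:main}. The two bounds on $\Delta(r,n)$ now follow from \eqref{eq:rel_lower} and Theorem \ref{thm:rate}. For large $r$ we also get $\Delta(r,n)>\Delta(r)$ throughout this range, so $n_r>r^{1.322}$.

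For $(ii)$, Theorem \ref{thm:rate} and \eqref{eq:abs_lower} give
\[0\le\Delta(r,n)-\Delta(r)\le\frac{10\,r^{3/2}}n\le\frac{\eps}{2\sqrt r}\le\eps\Delta(r).\]

For $(iii)$, Remark \ref{rem:kerdock} gives $\Delta(r)\le2/\sqrt r$. If $\Delta(r,n)\le2\Delta(r)$, then \eqref{eq:rel_lower} gives $r^{3/2}/(4n)\le4/\sqrt r$, that is, $n\ge r^2/16$. For $n=n_r$, the first inequality in \eqref{eq:rel_lower} gives $r(\sqrt r-2)/(2n_r)\le2/\sqrt r$, which is the stated bound on $n_r$. This proves Corollary \ref{cor:threshold}.

\begin{thebibliography}{99}

\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz. The difference between consecutive primes, II. \emph{Proc. London Math. Soc.}, 83:532--562, 2001.

\bibitem{Basso} G.~Basso. Computation of maximal projection constants. \emph{J. Funct. Anal.}, 277:3560--3585, 2019. Corrigendum, 2024.

\bibitem{CS} P.~J. Cameron and J.~J. Seidel. Quadratic forms over $GF(2)$. \emph{Indag. Math.}, 35:1--8, 1973.

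\bibitem{CL} B.~L. Chalmers and G.~Lewicki. A proof of the Gr\"unbaum conjecture. \emph{Studia Math.}, 200:103--129, 2010.

\bibitem{DFFL} B.~Der\c{e}gowska, M.~Fickus, S.~Foucart, and B.~Lewandowska. On the value of the fifth maximal projection constant. \emph{J. Funct. Anal.}, 283(10), 2022.

\bibitem{DL} B.~Der\c{e}gowska and B.~Lewandowska. A simple proof of the Gr\"unbaum conjecture. \emph{J. Funct. Anal.}, 285:109950, 2023.

\bibitem{FS} S.~Foucart and L.~Skrzypek. On maximal relative projection constants. \emph{J. Math. Anal. Appl.}, 447:309--328, 2017.

\bibitem{GS} J.-M. Goethals and J.~J. Seidel. Strongly regular graphs derived from combinatorial designs. \emph{Canad. J. Math.}, 22:597--614, 1970.

\bibitem{Hong} Y.~Hong. Bounds of eigenvalues of graphs. \emph{Discrete Math.}, 123:65--74, 1993.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

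\bibitem{KS} M.~I. Kadets and M.~G. Snobar. Certain functionals on the Minkowski compactum. \emph{Math. Notes}, 10:694--696, 1971.

\bibitem{Kantor} W.~M. Kantor. Spreads, translation planes and Kerdock sets. I. \emph{SIAM J. Algebraic Discrete Methods}, 3:151--165, 1982.

\bibitem{Kerdock} A.~M. Kerdock. A class of low-rate nonlinear binary codes. \emph{Information and Control}, 20:182--187, 1972.

\bibitem{KhS} H.~Kharaghani and S.~Suda. Unbiased orthogonal designs. \emph{Des. Codes Cryptogr.}, 86:1573--1588, 2018.

\bibitem{Kobos} T.~Kobos. Spaces with the maximal projection constant revisited. arXiv:2505.24526, 2025.

\bibitem{Konig} H.~K\"onig. Spaces with large projection constants. \emph{Israel J. Math.}, 50:181--188, 1985.

\bibitem{KLL} H.~K\"onig, D.~R. Lewis, and P.-K. Lin. Finite dimensional projection constants. \emph{Studia Math.}, 75:341--358, 1983.

\bibitem{KT} H.~K\"onig and N.~Tomczak-Jaegermann. Norms of minimal projections. \emph{J. Funct. Anal.}, 119:253--280, 1994.

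\bibitem{KMMP} H.~Kumar, B.~Mohar, S.~A. Mojallal, and S.~Pragada. Stability of maximal relative projection constants. arXiv:2609.03200, 2026.

\bibitem{Nikiforov} V.~Nikiforov. Extrema of graph eigenvalues. \emph{Linear Algebra Appl.}, 482:158--190, 2015.

\bibitem{STW} V.~Sivashankar, Q.~Tang, and T.~Wakhare. Graph eigenvalues and projection constants. arXiv:2608.02429, 2026.

\bibitem{Taylor} D.~E. Taylor. Regular 2-graphs. \emph{Proc. London Math. Soc.}, 35:257--274, 1977.

\bibitem{WB} P.~Wocjan and T.~Beth. New construction of mutually unbiased bases in square dimensions. \emph{Quantum Inf. Comput.}, 5:93--101, 2005.

\end{thebibliography}

\end{document}
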